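\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\title[Symplectic Rogers--Ramanujan identities]{Symplectic Rogers--Ramanujan identities\\ for torus knot singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\eps}{\varepsilon}
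\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\begin{abstract}
Let $a=2m+1$ and $b$ be coprime. We count pairs of commuting self-adjoint or skew-adjoint operators on a symplectic space over $\F_q$, $q$ odd, that are annihilated by the conductor of the singularity $y^a=x^b$. We prove that the normalized counts, summed over all dimensions, are explicit infinite products, namely principal characters of level $b$ of the twisted affine Lie algebra $A_{2m}^{(2)}$. This is a symplectic counterpart of the Huang--Jiang--Oblomkov conjecture, with two identities for every torus knot. The case $b=2$ gives Andrews--Gordon identities, and $(a,b)=(3,4)$ gives two of Nandi's products of modulus $14$. The identities are limits of a determinant formula that holds at every finite rank. We derive it from a wall-crossing recursion in a twisted double loop group.
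\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and Motivation}
Let $a,b>1$ be coprime, let $q$ be a prime power, and put $z=q^{-1}$. The ring $R=\F_q[[T^a,T^b]]$ has conductor $\mathfrak c=T^{(a-1)(b-1)}\F_q[[T]]$. Huang, Jiang and Oblomkov \cite{HJO} showed that the sum of $1/|\mathrm{Aut}\,M|$ over all finite $R$-modules $M$ is $Z_{a,b}(z)/(z;z)_\infty$, where $Z_{a,b}$ is a multiple sum governed by a quadratic form on the gaps of $\langle a,b\rangle$. Huang \cite{Hua} identified this form with a higher-rank $\mathtt{dinv}$ statistic and proved the positivity that makes the sum converge.

The aim of these works was the conjecture that $Z_{a,b}$ is an infinite product of Rogers--Ramanujan type. After the cases $a=3$ in \cite{HLOP,LO}, it was proved by Huang, Lau and Ono \cite{HLO}, and Oblomkov \cite{Ob} extended it to all plane branches. By \cite[\S2]{Ob}, $Z_{a,b}(z)$ is itself the sum of $1/|\mathrm{Aut}\,M|$ over the finite $R/\mathfrak c$-modules. Such a module is a vector space with two operators satisfying
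\begin{equation}\label{eq:relations}
XY=YX,\qquad X^uY^v=0\quad\text{whenever } au+bv\ge (a-1)(b-1).
\end{equation}
So the theorem says that
\[
\sum_{d\ge0}\frac{\#\{(X,Y)\in\mathfrak{gl}_d(\F_q)^2\text{ satisfying \eqref{eq:relations}}\}}{|\GL_d(\F_q)|}
\]
is a product, in fact a principal character of $A_{a-1}^{(1)}$ of level $b$.

All of this concerns general linear groups and untwisted affine Lie algebras. Much less is known for other classical groups. Fulman \cite{Ful} suggested that symplectic and orthogonal groups should also lead to Rogers--Ramanujan identities. Fulman and Guralnick \cite{FG} counted commuting nilpotent pairs in $\mathfrak{sp}_{2d}(\F_q)$ with no further relations. On the side of $q$-series, principal characters of $A_2^{(2)}$ occur in Nandi's conjectures \cite{Nan}, proved by Takigiku and Tsuchioka \cite{TT1}, and sum sides for other levels are given in \cite{TT2,KR}. The $A_{2m}^{(2)}$ identities of \cite{GOW} use a non-principal specialization. To our knowledge, no point-count identity for \eqref{eq:relations} was known for a symplectic group when $\min(a,b)>2$.

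In this paper we prove such identities for all $(a,b)$. For instance, for every odd $q$,
\begin{equation}\label{eq:35}
\sum_{d\ge0}\frac{\#\{(X,Y)\in\mathfrak{sp}_{2d}(\F_q)^2: X^3=XY=YX=Y^2=0\}}{q^d\,|\Sp_{2d}(\F_q)|}
=\prod_{\substack{j\ge1\\ j\equiv\pm1,\pm4,\pm6,\pm7\ (16)}}\frac1{1-z^j}.
\end{equation}
The proof uses neither the affine pavings of \cite{HJO} nor the shuffle theorem on which \cite{HLO} rests.

\subsection{Definitions and Main Results}
From now on $q$ is odd. We do not assume $a<b$. Instead we name the generators so that $a=2m+1$ is odd, which loses no generality.

Fix $\eps\in\{1,-1\}$. Equip $\F_q^{2d}$ with a symplectic form $\omega$, and write $X^*$ for the adjoint of $X$. Let $\mathcal C^\eps_d$ be the set of pairs $(X,Y)$ that satisfy \eqref{eq:relations} and
\[
X^*=\eps^aX,\qquad Y^*=\eps^bY.
\]
These are the $R/\mathfrak c$-module structures for which taking adjoints is the involution $T\mapsto\eps T$. Define
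\[
Z^\eps=\sum_{d\ge0}q^{\eps d}\,\frac{|\mathcal C_d^\eps|}{|\Sp_{2d}(\F_q)|}\in[1,\infty].
\]
For $n\ge1$, let $Z_n^\eps$ be the same sum with each pair weighted by the probability that $n$ independent uniform vectors generate $\F_q^{2d}$ as a module. This \emph{rank $n$ sum} has finitely many nonzero terms.

Write $(z)_j=(1-z)\cdots(1-z^j)$, with $1/(z)_j=0$ for $j<0$. There are three cases, to which we attach the following data.
\[
\begin{array}{c|l|l|c|c|l}
 & & X,\ Y & h_r & l_r & \pi_j\\ \hline
\mathrm{I} & \eps=1 & \text{both self-adjoint} & r-\frac12 & r & (z)_{2j-2}\\[2pt]
\mathrm{II} & \eps=-1,\ b\text{ odd} & \text{both in }\mathfrak{sp}_{2d} & r & r & (z)_{2j-1}\\[2pt]
\mathrm{III} & \eps=-1,\ b\text{ even} & X\in\mathfrak{sp}_{2d},\ Y\text{ self-adjoint} & r & r-\frac12 & (z)_{2j-1}(1+z^j)
\end{array}
\]
Our first result evaluates the rank $n$ sum by a determinant whose size does not depend on $n$.

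\begin{theorem}\label{thm:finite}
Let $n\ge1$ and $M=n+h_m$. Then
\[
Z_n^\eps=\prod_{r=1}^m z^{h_rl_r}\pi_{n+r}\cdot
\det_{1\le r,s\le m}\Biggl(\ \sum_{h\in h_r+a\Z} z^{\frac{a+b}{2a}(h^2-h_r^2)}\,\frac{z^{-hl_s}-z^{hl_s}}{(z)_{M-h}\,(z)_{M+h}}\Biggr).
\]
\end{theorem}

Letting $n\to\infty$ gives the main theorem. Put $p=z^{a+b}$, $\theta(x;p)=(x;p)_\infty(p/x;p)_\infty$, and
\[
\cM(x_1,\dots,x_m)=(p;p)_\infty^m\prod_{s=1}^m\theta(x_s;p)\,\theta(px_s^2;p^2)\prod_{1\le r<s\le m}\theta(x_s/x_r;p)\,\theta(x_rx_s;p).
\]

\begin{theorem}\label{thm:product}
For all coprime $a=2m+1\ge3$ and $b\ge2$ and every odd prime power $q$, the series $Z^{\pm}$ converge, and
\[
Z^{+}=\frac{\cM(z,z^2,\dots,z^m)}{(z;z)_\infty^m},\qquad
Z^{-}=\frac{\cM(z^{\lfloor b/2\rfloor+1},\dots,z^{\lfloor b/2\rfloor+m})}{(z;z)_\infty^m}.
\]
\end{theorem}

The function $\cM$ is the Weyl--Kac denominator of $A_{2m}^{(2)}$. Number the Dynkin diagram so that $\Lambda_0$ has level one. By Lepowsky's numerator formula, the two products are the principally specialized characters of highest weights $b\Lambda_0$ and $(b-2\lfloor b/2\rfloor)\Lambda_0+\lfloor b/2\rfloor\Lambda_m$, divided by that of $\Lambda_0$.

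\begin{remark}
For $b=2$ the relations are $X=Y^m=0$. Delaunay's formula for the automorphism groups \cite{Del} gives
\[
Z^\eps=\sum_{N_1\ge\dots\ge N_m\ge N_{m+1}=0}\ \prod_{i=1}^m\frac{z^{2N_i^2+(1-\eps)N_i}}{(z^2;z^2)_{N_i-N_{i+1}}}.
\]
Theorem~\ref{thm:product} is then the pair of extreme Andrews--Gordon identities in base $z^2$. This also shows the role of the factor $q^{\eps d}$.

For $(a,b)=(3,4)$ the relations are $X^2=XY=YX=Y^2=0$, and
\[
Z^+=\prod_{j\equiv\pm2,\pm3,\pm4\ (14)}\frac1{1-z^j},\qquad Z^-=\prod_{j\equiv\pm2,\pm5,\pm6\ (14)}\frac1{1-z^j}.
\]
These are two of Nandi's three products. The case $(a,b)=(3,5)$, $\eps=-1$ is \eqref{eq:35}.
\end{remark}

To prove Theorem~\ref{thm:finite}, we view a module with $n$ generators as a unipotent element of a group of $2n\times2n$ matrices in two loop variables. We then shrink the triangle of gaps one cell at a time. This gives a recursion, which we solve with Demazure--Lusztig operators. Finally, an analysis of poles and growth shows that the resulting operator has monomial coefficients after antisymmetrization.

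Several ideas come from earlier work. The shrinking triangle is modeled on the recursions of Mellit and Hogancamp--Mellit \cite{Mel,HM}, and the folding step on alcove walks \cite{PRS}. Kapranov \cite{Kap} related double loop groups to double affine Hecke algebras. The expression \eqref{eq:operator} is of the kind Cherednik \cite{Ch} uses for torus knots, whose relation to module counts in type $A$ was conjectured in \cite{CP}. The study of such operators by their residues goes back to \cite{GKV}. Formula \eqref{eq:RJ} has the shape of the Rosso--Jones formula \cite{RJ}, and characters were obtained from limits of that formula in type $A$ by Kanade \cite{Kan}. Apart from classical determinant identities, we use only two results without proof: the Hecke relations for Demazure--Lusztig operators, and Macdonald's identity \eqref{eq:macdonald}.

We leave two questions open. Is there an explicit multiple sum for $Z^\eps$, governed by a symplectic version of the quadratic form of \cite{Hua}? And what replaces Theorem~\ref{thm:product} for orthogonal groups?

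\section{Preliminaries}
Fix $n\ge1$. Give the monomial $x^uy^v$, $u,v\in\Z$, the weight $au+bv$. Let $\cA$ be the ring of formal $\F_q$-linear combinations of monomials with finitely many terms below any given weight. Let $\cA_1$ and $\cA_2$ be the subrings defined by $u\ge0$ and by $v\ge0$. Then $\cO=\cA_1\cap\cA_2=\F_q[[x,y]]$, and $\cA/(\cA_1+\cA_2)$ has basis $x^{-i}y^{-j}$, $i,j\ge1$. Let $\sigma$ be the automorphism $x\mapsto\eps^ax$, $y\mapsto\eps^by$.

A \emph{moment matrix} is an $n\times n$ matrix $e$ with $\sigma(e)^{\mathsf T}=-\eps^{a+b}e$ whose entries involve only the $x^{-i}y^{-j}$ with $i,j\ge1$ and $ai+bj<ab$. These $(i,j)$ form the gap diagram of \cite{Hua}. Let $\rk e$ be the dimension of the image of $e\colon\cO^n\to(\cA/(\cA_1+\cA_2))^n$.

\begin{lemma}\label{lem:moment}
We have $Z_n^\eps=\sum_e z^{(2n-\eps)\rk(e)/2}$, summed over all moment matrices.
\end{lemma}
\begin{proof}
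The group $\Sp_{2d}(\F_q)$ acts freely on pairs in $\mathcal C_d^\eps$ equipped with generators $f_1,\dots,f_n$. Each orbit contributes $q^{\eps d-2nd}$ to $Z_n^\eps$. Attach to an orbit the matrix
\[
e_{rs}=\sum_{i,j\ge1}\omega(f_r,X^{i-1}Y^{j-1}f_s)\,x^{-i}y^{-j}.
\]
The pullback of $\omega$ to $\cO^n$ sends $(f,f')$ to the coefficient of $x^{-1}y^{-1}$ in $\sigma(f)^{\mathsf T}ef'$. Such a form is alternating exactly when $\sigma(e)^{\mathsf T}=-\eps^{a+b}e$. The module is recovered as the quotient by its radical, which has dimension $\rk e$. Finally, \eqref{eq:relations} says that only terms with $ai+bj\le ab$ occur, and equality is impossible for $i,j\ge1$.
\end{proof}

Let $\Phi\subset\R^n$ be the root system of type $C_n$, with short roots $\pm\epsilon_r\pm\epsilon_s$, long roots $\pm2\epsilon_r$, the usual positive roots, and Weyl group $W$. We write $\alpha(\nu)=(\alpha,\nu)$. Put $\varpi_\alpha=1$ for short $\alpha$ and $\varpi_\alpha=\frac12$ for long $\alpha$, so that $\alpha^\vee=\varpi_\alpha\alpha\in\Z^n$ and $|\alpha^\vee|^2=2\varpi_\alpha$. Let $\mu=(\frac12,\dots,\frac12)$. For $i,j\in\Z$ define
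\[
k_\alpha(i,j)=\begin{cases}1&\text{if $\alpha$ is short, or if $\alpha$ is long and }\eps^{a(i-1)+b(j-1)}=-1,\\0&\text{otherwise.}\end{cases}
\]

Consider the group
\[
\cG=\{g\in\GL_{2n}(\cA):\sigma(g)^{\mathsf T}Jg=J\},\qquad J=\begin{pmatrix}0&1\\ \eps^{a+b}&0\end{pmatrix}.
\]
Denote the basis of $\cA^{2n}$ by $v_1,\dots,v_n,v_{-1},\dots,v_{-n}$, and set $\epsilon_{-r}=-\epsilon_r$ and $\nu_{-r}=-\nu_r$. The matrix $x^{-i}y^{-j}E_{rs}$ has \emph{degree} $(\epsilon_r-\epsilon_s,i,j)$. So a degree is a triple $\beta=(\alpha,i,j)$ with $\alpha\in\Phi\cup\{0\}$, and we put
\[
\beta(\nu)=\alpha(\nu)-ai-bj\qquad(\nu\in\R^n).
\]
The Lie algebra of $\cG$ is graded by degrees, and for $\alpha\in\Phi$ its component of degree $(\alpha,i,j)$ has dimension $k_\alpha(i,j)$. When this is $1$, the elements of the component square to zero and give a root subgroup $U_\beta\cong\F_q$. For $\lambda\in\Z^n$, let $y^\lambda\in\cG$ multiply $v_r$ by $y^{\lambda_r}$ and $v_{-r}$ by $\sigma(y)^{-\lambda_r}$.

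We now extend $\rk$ to a function on unipotent elements. Give $x^uy^vv_r$ the \emph{$\nu$-weight} $au+bv+\nu_r$, so that a matrix of degree $\beta$ raises $\nu$-weights by $\beta(\nu)$. Call $g$ \emph{$\nu$-positive} if $\beta(\nu)>0$ for every degree $\beta$ occurring in $g-1$. Let $\cW^\nu_{\tau}\subset\cA^{2n}$ consist of the vectors all of whose terms have $\nu$-weight at least $\tau$. Let $N(\tau)$ be the number of monomials of $\cO$ of weight less than $\tau$. For $\nu$-positive $g$ and $\tau>\max|\nu_r|$, put
\begin{equation}\label{eq:length}
\mathcal E_g=\cA_1^{2n}\cap g\cA_2^{2n},\qquad
\ell_\nu(g)=\sum_{r=\pm1,\dots,\pm n}N(\tau-\nu_r)-\dim \mathcal E_g/(\mathcal E_g\cap\cW^\nu_\tau).
\end{equation}

\begin{lemma}\label{lem:length}
Let $g$ be $\nu$-positive.
\begin{enumerate}
\item $\ell_\nu(g)$ is independent of $\tau$ and does not change under small perturbations of $\nu$.
\item If $g_1\in\GL_{2n}(\cA_1)$ and $g_2\in\GL_{2n}(\cA_2)$ are $\nu$-positive, then $\ell_\nu(g_1gg_2)=\ell_\nu(g)$.
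\item If $g=\left(\begin{smallmatrix}1&e\\0&1\end{smallmatrix}\right)$ for a moment matrix $e$, then $\ell_\nu(g)=\rk e$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call the part of lowest $\nu$-weight of a vector its initial part. Since $g$ preserves initial parts, those of $\mathcal E_g$ lie in $\F_q[x,y]^{2n}$. Conversely, let $f\in\F_q[x,y]^{2n}$ be homogeneous of $\nu$-weight greater than $\max|\nu_r|$. Every monomial vector of larger weight lies in $\cA_1^{2n}$ or in $\cA_2^{2n}$. So successive approximation gives $gf-f=f_1-gf_2$, where $f_i\in\cA_i^{2n}$ has only terms of larger weight than $f$. Then $f+f_1=g(f+f_2)$ lies in $\mathcal E_g$ and has initial part $f$.

Hence $\ell_\nu(g)$ is the codimension in $\F_q[x,y]^{2n}$ of the span of the initial parts of $\mathcal E_g$, which does not involve $\tau$. If no $\tau-\nu_r$ is an integer, no term of \eqref{eq:length} changes when $\nu$ is perturbed. This proves (1). Part (2) follows from $\mathcal E_{g_1gg_2}=g_1\mathcal E_g$.

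In (3), $\mathcal E_g$ contains $\cO^n\oplus0$, and its projection to the second summand is the kernel of $e\colon\cO^n\to(\cA/(\cA_1+\cA_2))^n$. An element $f$ of this kernel lifts to $(f',f)\in\mathcal E_g$, where $f'$ consists of some of the terms of $ef$. The lift has the same initial part as $(0,f)$. So the codimension is $\rk e$.
\end{proof}

Let $\Sigma\subset\Z^n\times\Z^2$ be closed under addition, and suppose that $\beta(\nu)>0$ for all degrees $\beta\in\Sigma$. Let $\cG_\Sigma$ be the group of all $g\in\cG$ such that the degrees occurring in $g-1$ lie in $\Sigma$. The Cayley transform $\xi\mapsto(1+\xi/2)(1-\xi/2)^{-1}$ identifies it with the corresponding part of the Lie algebra.

Let $\Delta_\nu$ be the finite set of degrees $\beta=(\alpha,i,j)$ with $i,j\ge1$ and $\beta(\nu)>0$. The semigroup it generates contains no further degrees. It defines a finite group $U_\nu$, whose order is $q$ to the power $\sum_{\Delta_\nu}k_\alpha(i,j)$. Put
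\[
\sZ(\nu)=\frac1{|U_\nu|}\sum_{g\in U_\nu}z^{(2n-\eps)\ell_\nu(g)/2}.
\]
By Lemmas~\ref{lem:moment} and~\ref{lem:length},
\begin{equation}\label{eq:target}
Z_n^\eps=|U_\nu|\,\sZ(\nu)\qquad\text{for $\nu$ close to $ab\mu$.}
\end{equation}

Call $\Sigma$ as above \emph{admissible} for $\nu$ if it contains $\Delta_\nu$ and has only finitely many degrees with $\beta(\nu)$ below any given bound. Then $\cG_\Sigma$ is profinite.

\begin{lemma}\label{lem:average}
If $\Sigma$ is admissible for $\nu$, then $\sZ(\nu)$ is the Haar average of $z^{(2n-\eps)\ell_\nu(g)/2}$ over $\cG_\Sigma$.
\end{lemma}
\begin{proof}
Split $\Sigma$ into the subsemigroups $\{i\le0\}$, $\{i,j\ge1\}$ and $\{i\ge1,\ j\le0\}$. They define subgroups $H_1\subset\GL_{2n}(\cA_1)$, $U_\nu$ and $H_2\subset\GL_{2n}(\cA_2)$. Filter $\cG_\Sigma$ by the value of $\beta(\nu)$. This is a central series, and each graded piece is the direct sum of the graded pieces of the three subgroups. So multiplication $H_1\times U_\nu\times H_2\to\cG_\Sigma$ is bijective modulo every step of the filtration, and it preserves Haar measure. Now apply Lemma~\ref{lem:length}(2).
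\end{proof}

\section{Proof of Theorem \ref{thm:finite}}

\subsection{A wall-crossing recursion}
Let $\Omega=\{\nu\in\R^n:|\nu_r|<ab/2\text{ for all }r\}$. Call $\nu$ \emph{regular} if no root takes an integer value on it, and \emph{subregular} if exactly one pair $\pm\alpha$ does.

Suppose that $\nu\in\Omega$ is subregular and $\alpha(\nu)$ is a positive integer. Let $\nu^+$ and $\nu^-$ be nearby points with $\alpha(\nu^+)>\alpha(\nu)>\alpha(\nu^-)$. Since $\alpha(\nu)<ab$, it is either a gap of $\langle a,b\rangle$ or equal to $ai+bj$ for a unique pair $i,j\ge0$. If $i,j\ge1$, put
\[
\nu'=\nu-bj\alpha^\vee.
\]
This point lies between $\nu$ and $s_\alpha\nu$, hence in $\Omega$, and it is subregular. Because $0<i<b$ and $0<j<a$, the number $|\alpha(\nu')|=|ai-bj|$ is a gap.

Consider the following conditions on a locally constant function $F$ on the regular points of $\Omega$. Here $k=k_\alpha(i,j)$.
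\begin{itemize}
\item[(W0)] Near the origin, $F=q^{\frac14\sum_{\gamma>0}k_\gamma(0,0)}$.
\item[(W1)] If $\alpha(\nu)$ is a gap, then $F(\nu^+)=F(\nu^-)$. We write $F(\nu)$ for this value.
\item[(W2)] If $ij=0$, then $F(\nu^+)=q^{k/2}F(\nu^-)$.
\item[(W3)] If $i,j\ge1$, then $F(\nu^+)=F(\nu^-)+(q^{k/2}-q^{-k/2})\,z^{ij\varpi_\alpha}F(\nu')$.
\end{itemize}
At most one function satisfies them. Indeed $|\nu'|^2=|\nu|^2-2\varpi_\alpha abij\le|\nu|^2-1$. So, moving outward along generic rays, the values on $|\nu|^2<c$ determine those on $|\nu|^2<c+1$.

For real $s$, let $L_\alpha(s)$ be the sum of $k_\alpha(i,j)$ over all $i,j\ge0$ with $ai+bj\le s$, where a term is halved once for each of the equalities $i=0$, $j=0$, $ai+bj=s$ that holds. Put $L(\nu)=\sum_{\alpha\in\Phi}L_\alpha(\alpha(\nu))$.

\begin{proposition}\label{prop:geometry}
The function $q^{L(\nu)}\sZ(\nu)$ satisfies \textup{(W0)--(W3)}.
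\end{proposition}
\begin{proof}
Near the origin $U_\nu$ is trivial, which gives (W0). At a wall we have $U_{\nu^+}=U_\nu=U_{\nu^-}$ unless $i,j\ge1$ and $k=1$. In all other cases $\sZ$ therefore does not change, by Lemma~\ref{lem:length}(1), and the required jump comes from $L$. So let $\beta=(\alpha,i,j)$ with $i,j\ge1$, $k=1$ and $\beta(\nu)=0$. Since $L(\nu^\pm)=L(\nu)\pm\frac12$, condition (W3) follows from the two identities
\begin{align}
\sZ(\nu^+)&=z\,\sZ(\nu^-)+(1-z)\,z^{(2n-\eps)ij\varpi_\alpha}\,\sZ(\nu'),\label{eq:fold}\\
L(\nu)-L(\nu')&=(2n-1-\eps)\,ij\varpi_\alpha.\label{eq:L}
\end{align}

\medskip\noindent\textbf{Proof of \eqref{eq:fold}.}
Choose a finite set $S\supset\Delta_\nu$ of degrees that are positive at $\nu$. Let $\Sigma$ be the semigroup generated by $S+\Z\beta$, and let $H=\cG_\Sigma$. A degree in $\Sigma$ with bounded value at $\nu$ involves boundedly many summands from $S$. Its first component lies in $\Phi\cup\{0\}$, so it also involves a bounded multiple of $\beta$. Hence $\Sigma$ is admissible for $\nu$ and $\nu^-$. Likewise $\Sigma\cup\Z_{>0}\beta$ is admissible for $\nu^+$, with group $HU_\beta$. Both $U_\beta$ and $U_{-\beta}$ normalize $H$.

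By Lemma~\ref{lem:average}, $\sZ(\nu^+)$ is an average over the $q$ cosets $Hg_0$, $g_0\in U_\beta$. The trivial coset contributes $z\,\sZ(\nu^-)$.

Let $g_0\ne1$ and $\lambda=j\alpha^\vee$. The Bruhat decomposition in $\mathrm{SL}_2$ gives $g_0=u\,y^{-\lambda}\dot s\,u$, where $u\in U_{-\beta}\subset\GL_{2n}(\cO)$ and $\dot s$ is a monomial matrix over $\F_q[x^{\pm1}]$. For $g\in H$ we get
\[
gg_0=(uy^{-\lambda})\,g'\,(\dot su),\qquad g'=y^\lambda u^{-1}guy^{-\lambda}.
\]
The left factor lies in $\GL_{2n}(\cA_1)$ and the right factor in $\GL_{2n}(\cA_2)$, so $\mathcal E_{gg_0}=uy^{-\lambda}\mathcal E_{g'}$. For generic $\tau$, the map $uy^{-\lambda}$ carries $\cW^{\nu'}_\tau$ onto $\cW^\nu_\tau=\cW^{\nu^+}_\tau$. Therefore
\[
\ell_{\nu^+}(gg_0)-\ell_{\nu'}(g')=\sum_r\bigl(N(\tau-\nu_r)-N(\tau-\nu'_r)\bigr).
\]
There are $2\varpi_\alpha$ pairs $(r,s)$ with $\epsilon_r-\epsilon_s=\alpha$, and no other index contributes. With $\tau'=\tau-\nu_s$, each pair contributes
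\[
N(\tau')-N(\tau'-ai)-N(\tau'-bj)+N(\tau'-ai-bj)=ij.
\]
Finally, $g'$ is Haar distributed on $y^\lambda Hy^{-\lambda}=\cG_{\Sigma'}$, where $\Sigma'$ is the image of $\Sigma$ under $(\gamma,i',j')\mapsto(\gamma,i',j'-\gamma(\lambda))$. This map turns values at $\nu$ into values at $\nu'$. If $S$ is chosen to contain the preimage of $\Delta_{\nu'}$, then $\Sigma'$ is admissible for $\nu'$. Lemma~\ref{lem:average} gives \eqref{eq:fold}.

\medskip\noindent\textbf{Proof of \eqref{eq:L}.}
Roots orthogonal to $\alpha$ contribute nothing. Let $\gamma$ be a root with $c=\gamma(\alpha^\vee)>0$, and let $s=\gamma(\nu)$. The roots $\gamma$ and $s_\alpha\gamma$ together contribute
\[
L_\gamma(s)-L_\gamma(s-cai)-L_\gamma(s-cbj)+L_\gamma(s-cai-cbj).
\]
If $\gamma$ is long then $c=2$, so in every case $k_\gamma$ has periods $(ci,0)$ and $(0,cj)$. The contribution is thus the sum of $k_\gamma$ over the points $(i',j')$ of the rectangle $[0,ci]\times[0,cj]$ with $ai'+bj'\le s$, with boundary terms halved as before.

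The involution $\gamma\mapsto-s_\alpha\gamma$ preserves $c$ and replaces $s$ by $c(ai+bj)-s$. By the central symmetry of the rectangle, it replaces this sum by the complementary one. Hence $L(\nu)-L(\nu')$ is half the sum, over all $\gamma$ with $c>0$, of the full rectangles. A full rectangle gives $c^2ij$ for short $\gamma$ and $c^2ij(1-\eps)/4$ for long $\gamma$. The sum of $c^2$ is $4(n-1)\varpi_\alpha$ over the short roots and $8\varpi_\alpha$ over the long ones. This proves \eqref{eq:L}.
\end{proof}

\subsection{Solving the recursion}
We now work with meromorphic functions of $u\in\C^n$, and write $t_r=q^{u_r}$ and $t^\lambda=q^{(\lambda,u)}$. The group $W\ltimes\Z^n$ acts on them. It is generated by the reflections $s_{\alpha,i}$ in the walls $\alpha=i$, $i\in\Z$. Given a wall, abbreviate
\[
s=s_{\alpha,i},\qquad\zeta=q^{\varpi_\alpha(\alpha(u)-i)},\qquad k_j=k_\alpha(i,j),\qquad\delta_j=q^{k_j/2}-q^{-k_j/2}.
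\]
For $\eta\in\R\setminus\Z$, which we call the \emph{height}, define
\[
R_{\alpha,i}(\eta)=c(\zeta)-\Bigl(\sum_{j>\eta}\delta_j\zeta^j\Bigr)s,
\]
where
\[
c(\zeta)=q^{k_0/2}+\sum_{j\ge1}\delta_j\zeta^j=q^{k_0/2}\,\frac{(1-z^{(k_0+k_1)/2}\zeta)(1+z^{(k_0-k_1)/2}\zeta)}{1-\zeta^2}.
\]
Since $\delta_j$ has period $2$, both series are rational functions of $\zeta$. From the definition,
\begin{gather}
R_{\alpha,i}(j+0)-R_{\alpha,i}(j-0)=\delta_j\zeta^js,\qquad R_{\alpha,i}(\eta)\,1=q^{k_0/2}\quad(0<\eta<1),\label{eq:skein}\\
t^\lambda R_{\alpha,i}(\eta)\,t^{-\lambda}=R_{\alpha,i}(\eta+\alpha(\lambda))\qquad(\lambda\in\Z^n).\label{eq:shift}
\end{gather}
Conjugation by $W\ltimes\Z^n$ permutes these operators as it permutes the affine functions $\alpha-i$, and keeps the height.

For $0<\eta<1$ and $\tau_j=q^{k_j/2}$ we have
\[
T\coloneqq sR_{\alpha,i}(\eta)=\tau_0+\frac{(1-\tau_0\tau_1\zeta)(1+\tau_0\zeta/\tau_1)}{\tau_0(1-\zeta^2)}\,(s-1).
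\]
This is the Demazure--Lusztig operator in Noumi's form. We use two standard facts \cite{Sah}, \cite[\S4.3]{Mac2}. First, $T-T^{-1}=\tau_0-\tau_0^{-1}$. Second, the operators $T$ with $\zeta=t^{\alpha^\vee}$ attached to the simple roots of $A_2$ or $C_2$ satisfy the braid relation, provided that $\tau_0=\tau_1$ takes one value on all short roots.

Let $\nu$ be regular. To a crossing of the wall $\alpha=i$, in the direction of decreasing $\alpha$, attach the operator $R_{\alpha,i}\bigl((\alpha(\nu)-ai)/b\bigr)$. To a gallery of alcoves attach the composition of these operators, with the first crossing acting first.

\begin{lemma}\label{lem:flat}
This composition depends only on the first and last alcoves.
\end{lemma}
\begin{proof}
For $0<\eta<1$ we have $sR_{\alpha,i}(-\eta)=T-\delta_0=T^{-1}$, so $R_{-\alpha,-i}(-\eta)=R_{\alpha,i}(\eta)^{-1}$. By symmetry and \eqref{eq:shift}, this holds for every height. So crossing a wall and returning gives the identity.

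It remains to go around a face of codimension two. If $\xi$ is a point of the face, the heights are the numbers $\alpha(\eta)$ for the vector $\eta=(\nu-a\xi)/b$. The walls through the face form a root system of type $A_1\times A_1$, $A_2$ or $C_2$. In the first case the operators involve disjoint variables and commute. Otherwise \eqref{eq:shift} lets us assume $|\eta_r|\le\frac12$ for all $r$, so that the heights lie in $(-1,1)$. Take the roots of positive height as the positive system, with longest element $w_0$ and simple operators $T_1,T_2$. The two galleries from the positive chamber to the opposite one give $w_0\cdots T_2T_1$ and $w_0\cdots T_1T_2$. After the translation $u\mapsto u+\xi$, these agree by the braid relation.
\end{proof}

Write $\sH_\nu(\xi',\xi)$ for the operator from the alcove of $\xi$ to that of $\xi'$. For $\lambda\in\Z^n$ and $w\in W\ltimes\Z^n$,
\begin{equation}\label{eq:equiv}
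t^{-\lambda}\sH_\nu(\xi',\xi)\,t^\lambda=\sH_{\nu-b\lambda}(\xi',\xi),\qquad w\,\sH_\nu(\xi',\xi)\,w^{-1}=\sH_{a\,w(\nu/a)}(w\xi',w\xi).
\end{equation}

Next we define an evaluation map. Put $\bar k_\alpha=\frac12(k_\alpha(0,0)+k_\alpha(0,1))$. Let $\phi_\alpha$ be the step function on $\R\setminus\Z$ with $\phi_\alpha(j\pm0)=j\bar k_\alpha\pm\frac12k_\alpha(0,j)$ for $j\in\Z$. It is odd. For a Weyl chamber $C$ with positive roots $\Phi_C$, let $\xi_C\in C$ be close to the origin, and set
\[
\rho_C=\frac12\sum_{\alpha\in\Phi_C}\bar k_\alpha\alpha,\qquad
\ev_{C,\nu}(f)=q^{\frac12\sum_{\alpha\in\Phi_C}\phi_\alpha(\alpha(\nu)/b)}f(-\rho_C).
\]
For $\lambda\in\Z^n$ we have $\ev_{C,\nu}\circ\,t^\lambda=\ev_{C,\nu-b\lambda}$. The operators $R_{\alpha,i}(\eta)$ preserve Laurent polynomials in $t$, and also holomorphic functions of $t\in(\C^*)^n$, because $(1-s)f$ vanishes at the poles of $c(\zeta)$.

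\begin{proposition}\label{prop:algebra}
The function $F(\nu)=\ev_{C,\nu}\bigl(\sH_\nu(\xi_C,\nu/a)\,1\bigr)$ is independent of $C$ and satisfies \textup{(W0)--(W3)}.
\end{proposition}
\begin{proof}
Let $\alpha$ be simple for $C$, let $C'=s_\alpha C$, and let $\eta=\alpha(\nu)/b$. We claim that $\ev_{C',\nu}\circ R_{\alpha,0}(\eta)=\ev_{C,\nu}$. If $\bar k_\alpha=0$, the operator is the identity and the two functionals coincide. Otherwise $\zeta=q^{\bar k_\alpha}$ at $u=-\rho_{C'}$, so $c(\zeta)=0$ there. The coefficient of $s$ at this point equals $q^{k_0/2}$ for $0<\eta<1$ and jumps by $\delta_jq^{j\bar k_\alpha}$ at $\eta=j$. So it equals $q^{\phi_\alpha(\eta)}$. This proves the claim, and with it the independence of $C$.

Condition (W0) is clear. For the others, take the chamber $C$ containing $\nu$ and a minimal gallery. It crosses the walls $\alpha=i'$ with $0<i'<\alpha(\nu^\pm)/a$. If $\alpha(\nu)$ is a gap, nothing changes between $\nu^-$ and $\nu^+$. If $\alpha(\nu)=bj$, only $\phi_\alpha$ jumps, and $F$ gains the factor $q^{k/2}$. If $\alpha(\nu)=ai$, the gallery gains a first crossing of small positive height, which gives the same factor by \eqref{eq:skein}.

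If $i,j\ge1$, only the operator for the wall $\alpha=i$ changes. Let $\xi$ and $s\xi$ lie in the alcoves just before and just after this crossing. By \eqref{eq:skein},
\[
F(\nu^+)-F(\nu^-)=\delta_j\ev_{C,\nu}\bigl(\sH_\nu(\xi_C,s\xi)\,\zeta^js\,\sH_\nu(\xi,\nu/a)\,1\bigr).
\]
Here the two factors are computed along the two parts of the gallery, where no height is an integer. We have $\zeta^j=z^{ij\varpi_\alpha}t^{j\alpha^\vee}$ and $a\,s(\nu/a)=\nu'$. Move $t^{j\alpha^\vee}$ to the left and $s$ to the right by \eqref{eq:equiv}. The result is
\[
\delta_jz^{ij\varpi_\alpha}\ev_{C,\nu'}\bigl(\sH_{\nu'}(\xi_C,s\xi)\,\sH_{\nu'}(s\xi,\nu'/a)\,1\bigr).
\]
This expression is unchanged when $\nu'$ is perturbed to a regular point. By Lemma~\ref{lem:flat} it equals $\delta_jz^{ij\varpi_\alpha}F(\nu')$.
\end{proof}

It follows that $F=q^L\sZ$. From now on, $C$ is the dominant chamber and $\nu\in C\cap\Omega$ is generic and close to $ab\mu$. Put $\rho=\rho_C$, so that
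\[
\rho_r=n-r+\rho_n,\qquad \rho_n=0,\ \tfrac12,\ 1\quad\text{in cases I, II, III}.
\]
The segment from $\nu/a$ to the origin crosses the walls $\alpha=i$ with $\alpha(\mu)=1$ and $0<i<b$, in order of decreasing $i$. The heights may be replaced by their limits $a(b-i)/b$, which are not integers. Let $\sH$ be the product along this segment of the normalized operators $z^{k_0/2}R_{\alpha,i}$.

In $q^{L(\nu)}$, the terms with $i,j\ge1$ give $|U_\nu|$, those with $i>0=j$ give the normalization just made, and those with $i=0$ give the scalar in $\ev_{C,\nu}$. So \eqref{eq:target} becomes
\begin{equation}\label{eq:operator}
Z_n^\eps=(\sH\,1)(-\rho).
\end{equation}

\subsection{Antisymmetrizing the solution}
Let $\chi$ be the character of $W$ that is $-1$ on reflections in short roots and $\eps$ on reflections in long roots. Put $\rho'_r=n-r+(1-\eps)/4$, and define
\begin{align*}
\Delta&=t^{-\rho'}\prod_{r<s}(1-t_r/t_s)(1-t_rt_s)\cdot\prod_r(1-t_r),\\
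\Psi&=t^{-\rho'-a\mu}\prod_{r<s}(1-zt_r/t_s)(1-zt_rt_s)\cdot\prod_r(1-z^{\rho_n}t_r),
\end{align*}
where in case I the last product is omitted from both. Let $\iota=2$ in case I and $\iota=1$ otherwise. Weyl's denominator formula reads $\iota\Delta=\sum_{w\in W}\chi(w)t^{-w\rho'}$.

For a function $f$, write $f_\lambda(u)=f(u-\lambda)$. For a $W$-invariant holomorphic function $f$ of $t\in(\C^*)^n$, define
\[
\cD f=\sum_{w\in W}\chi(w)\,w\bigl(\Psi\cdot\sH f_{b\mu}\bigr).
\]

\begin{proposition}\label{prop:free}
With $[n]!=(z)_n/(1-z)^n$, we have
\[
\cD f=z^{b(\rho',\mu)}\,[n]!\sum_{\kappa\in\{\pm1/2\}^n}t^{-a\kappa}\,(\Delta f)_{b\kappa}.
\]
\end{proposition}
\begin{proof}
An element $w\in W\ltimes\Z^n$ sends $f_{b\mu}$ to $f_{w(b\mu)}$. Expanding the product $\sH$ therefore gives finite sums over $\lambda\in b\mu+\Z^n$,
\[
\Psi\cdot\sH f_{b\mu}=\sum_\lambda D^0_\lambda\,(\Delta f)_\lambda,\qquad
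\cD f=\sum_\lambda D_\lambda\,(\Delta f)_\lambda,\qquad D_\lambda=\sum_{w\in W}w\bigl(D^0_{w^{-1}\lambda}\bigr),
\]
with coefficients $D^0_\lambda$ and $D_\lambda$ independent of $f$. Each $t^{a\mu}D_\lambda$ is a rational function on the torus. Its poles lie on the following \emph{special divisors}:
\begin{itemize}
\item $t_rt_s^{\pm1}\in q^{\Z}$ for $r\ne s$, in all three cases;
\item $t_r\in\pm q^{\Z/2}$, in case II;
\item $t_r\in q^{\Z}$, in case III.
\end{itemize}
This collection is stable under $W$ and under shifts by $b\mu+\Z^n$. The special divisors of the form $t_rt_s^{\pm1}=1$ or $t_r=\pm1$ will be called \emph{mirrors}.

\medskip\noindent\textbf{A vanishing property.}
Let $\sn_{\alpha,i}=\sn(\zeta)$ be the numerator of $c(\zeta)$ in lowest terms. For $(k_0,k_1)=(0,0)$, $(1,1)$, $(1,0)$, $(0,1)$ it is, respectively,
\[
1,\qquad 1-z\zeta,\qquad 1-z\zeta^2,\qquad(1-z^{1/2}\zeta)(1+z^{-1/2}\zeta).
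\]
For $\xi$ in an alcove, let $\Pi_\xi$ be the product of the $\sn_{\alpha,i}$ over all $\alpha\in\Phi$ and $i>\alpha(\xi)$. It is holomorphic on the torus. When $\xi$ crosses $\alpha=i$ downward to $\xi'$, we have $\Pi_{\xi'}=s(\Pi_\xi)=\Pi_\xi\,\sn(\zeta)/\sn(\zeta^{-1})$. Hence $\Pi_{\xi'}^{-1}R_{\alpha,i}\Pi_\xi-R_{\alpha,i}$ is multiplication by $c(\zeta)(\sn(\zeta^{-1})/\sn(\zeta)-1)$, which is a Laurent polynomial. So $\sH$ sends holomorphic multiples of $\Pi_{\nu/a}$ to holomorphic multiples of $\Pi_{\xi_C}$.

Define $\vartheta$ by $\vartheta_{b\mu}=\prod_{i\ge\alpha(b\mu)}\sn_{\alpha,i}$, which is a multiple of $\Pi_{\nu/a}$. Explicitly, $\vartheta$ is the product of $(zt^\alpha;z)_\infty$ over all short roots $\alpha$, times
\[
\prod_{r,\pm}(z^{1/2}t_r^{\pm1};z^{1/2})_\infty(-t_r^{\pm1};z^{1/2})_\infty\ \text{ in case II},\qquad\prod_{r,\pm}(zt_r^{\pm1};z)_\infty\ \text{ in case III}.
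\]
So $\vartheta$ is $W$-invariant and has a simple zero on every special divisor that is not a mirror.

Similarly, $\Pi_{\xi_C}$ has the factor $(z^2t^\alpha,zt^{-\alpha};z)_\infty$ for each positive short root. For each $r$ it also has the factor $(zt_r,z^{1/2}/t_r,-z^{1/2}t_r,-z^{1/2}/t_r;z^{1/2})_\infty$ in case II, and $(z^2t_r,z/t_r;z)_\infty$ in case III. Thus $\Psi\,\Pi_{\xi_C}$ vanishes on every special divisor that is not a mirror. On mirrors, $\cD f$ vanishes by antisymmetry. For $t_r=-1$ this uses $\rho'+a\mu\in\Z^n$, which holds in case II because $a$ is odd. We conclude that, for all $f$,
\begin{equation}\label{eq:two}
\cD f\text{ is entire, and }\cD(\vartheta f)\text{ vanishes on every special divisor.}
\end{equation}

\medskip\noindent\textbf{The coefficients have no poles.}
Let $P\in\C^n$ lie over a generic point of a special divisor belonging to the root $\alpha$. Let $v$ be a local equation of the divisor and $\cO_P$ the ring of holomorphic germs. Call $\lambda$ and $\lambda'$ equivalent if $P-\lambda$ and $P-\lambda'$ have $W$-conjugate images in the torus. Since $P$ is generic, only $1$ and $s_\alpha$ can conjugate them. A class is therefore either a pair, or a single $\lambda$ for which $P-\lambda$ lies over a mirror.

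By \eqref{eq:two}, the conditions
\[
\sum_\lambda D_\lambda\Delta_\lambda\, g^{(\lambda)}\in\cO_P,\qquad\sum_\lambda D_\lambda\Delta_\lambda\frac{\vartheta_\lambda}{v}\,g^{(\lambda)}\in\cO_P
\]
hold for every tuple $(g^{(\lambda)})$ in the $\cO_P$-span of the tuples $(f_\lambda)_\lambda$. This span is an algebra. Fix a class. For each of the finitely many relevant $\lambda''$ outside it, choose $f$ with $f_{\lambda''}(P)$ different from its value on the class, and multiply together the tuples $(f_\lambda-f_{\lambda''})_\lambda$. The resulting tuple is zero outside the class and consists of units on it.

If the class is a pair $\{\lambda,\lambda'\}$, then $\Delta_\lambda$ and $\Delta_{\lambda'}$ are units. The germs $\vartheta_\lambda$ and $\vartheta_{\lambda'}$ have simple zeros and are exchanged by the reflection in the divisor. So $\vartheta_\lambda/v$ and $\vartheta_{\lambda'}/v$ take opposite nonzero values at $P$. The two conditions then form an invertible linear system over $\cO_P$, and $D_\lambda,D_{\lambda'}\in\cO_P$.

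If the class is $\{\lambda\}$, there are two possibilities. On a mirror $t_r=-1$ the germ $\Delta_\lambda$ is a unit, and on any other mirror $\Delta_\lambda\vartheta_\lambda/v$ is a unit. In both cases $D_\lambda\in\cO_P$. Hence every $t^{a\mu}D_\lambda$ is a Laurent polynomial.

\medskip\noindent\textbf{The coefficients are monomials.}
Let $\Gamma(u)=z^{\frac a{2b}(u-b\mu,u-b\mu)}$. For a wall occurring in $\sH$, with height $\eta=a(b-i)/b$, direct calculation gives $s(\Gamma)=\zeta^{-\eta}\Gamma$. Hence
\begin{equation}\label{eq:gauss}
\Gamma^{-1}z^{k_0/2}R_{\alpha,i}(\eta)\,\Gamma=z^{k_0/2}c(\zeta)-\Bigl(z^{k_0/2}\sum_{j>\eta}\delta_j\zeta^{j-\eta}\Bigr)s.
\end{equation}
Both coefficients are bounded as $\zeta\to\infty$, and they tend to $1$ and $0$ as $\zeta\to0$. So $\Gamma^{-1}\sH\,\Gamma=\sum_wB_w\,w$, where each $B_w$ is bounded at infinity along every real ray from the origin inside a Weyl chamber. The same bound holds for $t^{a\mu}\Psi/\Delta_\lambda$. If $\lambda=w(b\mu)$, then $\Gamma/w(\Gamma)$ is a constant times $t^{a\mu-a\lambda/b}$.

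It follows that $t^{a\lambda/b}D^0_\lambda$, and hence $t^{a\lambda/b}D_\lambda$, is bounded along all these rays. The latter is a finite sum of monomials with real exponents, so it is constant. If it is nonzero, then $a\lambda/b\in\mu+\Z^n$. Since $2\lambda_r\in\Z$ and $\gcd(a,b)=1$, every $\lambda_r$ is then an odd multiple of $b/2$.

\medskip\noindent\textbf{Support and leading coefficient.}
The wall $\alpha=i$ occurring in $\sH$ passes through $i\mu$. A term in the expansion of $\sH$ selects some of the walls. Travel from $b\mu$ to $0$ and, at each selected wall, reflect the part already traveled. This produces a path of length $|b\mu|$ from the corresponding $\lambda$ to $0$, which ends with the segment from $\mu$ to $0$. So $D^0_\lambda\ne0$ implies $\lambda=b\mu$ or $|\lambda|<|b\mu|$.

With the previous step, this shows that $D_\lambda=0$ unless $\lambda\in W(b\mu)$, and that $D_{b\mu}=\sum_{w\in S_n}w(D^0_{b\mu})$. Go to infinity along a ray with all coordinates negative. Then $\zeta\to0$ in every factor \eqref{eq:gauss}. A term containing a reflection tends to $0$, because the coefficient of its leftmost reflection does and the other factors are bounded. The remaining term tends to $1$. Therefore
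\[
t^{a\mu}D_{b\mu}=z^{b(\rho',\mu)}\lim\sum_{w\in S_n}w\prod_{r<s}\frac{1-zt_r/t_s}{1-t_r/t_s}=z^{b(\rho',\mu)}\sum_{w\in S_n}z^{\mathrm{inv}(w)}=z^{b(\rho',\mu)}[n]!.
\]
The other coefficients follow from $D_{w\lambda}=w(D_\lambda)$.
\end{proof}

We evaluate $\cD1$ at $-\rho$. If $w\rho\ne\rho$, then $\Psi(-w\rho)=0$. Indeed, $w$ makes some simple root $\alpha$ negative, and the factor of $\Psi$ belonging to $-w\alpha$ vanishes. (In case I, first use $\rho_n=0$ to assume $w\in W(D_n)$, and take the simple roots of $D_n$.) The stabilizer of $\rho$ has order $\iota$, and $\chi$ is trivial on it. So \eqref{eq:operator} gives $(\cD1)(-\rho)=\iota\,\Psi(-\rho)Z_n^\eps$.

On the other side of Proposition~\ref{prop:free}, expand $\Delta$ by Weyl's formula and replace $\kappa$ by $w\kappa$. We obtain
\begin{equation}\label{eq:RJ}
\iota^2\,\Psi(-\rho)\,Z_n^\eps=[n]!\sum_{\kappa\in\{\pm1/2\}^n}z^{b(\rho',\mu-\kappa)}\sum_{w\in W}\chi(w)\,q^{(w(\rho'+a\kappa),\rho)}.
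\end{equation}

\subsection{Reduction to a determinant of size $m$}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $\mathbf e_\xi$ be the row vector $(q^{\xi\rho_s}+\eps q^{-\xi\rho_s})_{1\le s\le n}$, so that $\mathbf e_{-\xi}=\eps\mathbf e_\xi$. The double sum in \eqref{eq:RJ} is the determinant with rows
\[
\mathbf e_{j+a/2}+z^{bj}\mathbf e_{j-a/2},\qquad j=\rho'_1,\dots,\rho'_n.
\]
These rows are combinations of the $\mathbf e_\xi$ with $\xi$ in the set $I=\{h_1,h_1+1,\dots,M\}$, which has $n+m$ elements. Let $B$ be the $n\times(n+m)$ matrix of coefficients.

Put $H_0=\{h_1,\dots,h_m\}$. The submatrix of $B$ on the columns $I\setminus H_0$ is triangular with determinant $\iota$. The kernel of $B$ has the basis $\psi_1,\dots,\psi_m$ defined as follows. For $h=h_r+ac$ with $c\in\Z$, let
\[
\psi_r(h)=\eps\,\psi_r(-h)=(-1)^cz^{\frac b{2a}(h^2-h_r^2)},
\]
and let $\psi_r$ vanish elsewhere. The $2m$ classes $\pm h_r$ modulo $a$ are distinct, so $\psi_r$ is well defined and $(\psi_r(h_s))$ is the identity matrix. By Jacobi's theorem on complementary minors, for $H\subset I$ of size $m$, the minor of $B$ on $I\setminus H$ is
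\[
\iota\,(-1)^{\sum H-\sum H_0}\det(\psi_r(h))_{r,\,h\in H}.
\]

Put $y_\xi=q^\xi+q^{-\xi}$. Let $o_\xi=1$ in case I and $o_\xi=q^{\rho_n\xi}-q^{-\rho_n\xi}$ otherwise. For $S\subset I$, define
\[
V(S)=\prod_{\xi<\xi'\text{ in }S}(y_{\xi'}-y_\xi),\qquad A(S)=V(S)\prod_{\xi\in S}o_\xi.
\]
If $|S|=n$, the determinant of the rows $\mathbf e_\xi$, $\xi\in S$, in decreasing order is $\iota A(S)$. So the Cauchy--Binet formula turns \eqref{eq:RJ} into
\begin{equation}\label{eq:holes}
Z_n^\eps=\frac{[n]!}{\Psi(-\rho)}\sum_H(-1)^{\sum H-\sum H_0}\det(\psi_r(h))_{r,\,h\in H}\;A(I\setminus H).
\end{equation}

The remaining steps are identities in the indeterminate $z$. Let $\doteq$ denote equality up to a power of $z$ that does not depend on $H$. Using $|y_\xi-y_h|=q^{\max(\xi,h)}(1-z^{|\xi-h|})(1-z^{\xi+h})$, we find
\[
\frac{A(I\setminus H)}{A(I)}=\frac{V(H)}{\prod_{h\in H}o_h\prod_{\xi\in I\setminus\{h\}}|y_\xi-y_h|}
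\doteq V(H)\prod_{h\in H}z^{h^2/2}\frac{z^{-hl_1}-z^{hl_1}}{(z)_{M-h}(z)_{M+h}}.
\]
Moreover $V(H)\prod_{h\in H}(z^{-hl_1}-z^{hl_1})=\det(z^{-hl_s}-z^{hl_s})_{h\in H,\,s}$. A second application of Cauchy--Binet turns the sum over $H$ into the determinant with entries
\[
\sum_{\xi\in I}(-1)^{\xi-h_r}\psi_r(\xi)\,z^{\xi^2/2}\frac{z^{-\xi l_s}-z^{\xi l_s}}{(z)_{M-\xi}(z)_{M+\xi}}.
\]
Write $\xi=\pm h$ with $h\in h_r+a\Z$. All signs cancel, because $a$ is odd and $(-1)^{2h_r}=-\eps$. So this entry is $z^{h_r^2/2}$ times the entry in the theorem.

Grouping factors by the larger element of $I$, respectively the larger coordinate of $\rho$, gives in each of the three cases
\[
A(I)\doteq\pi_1\cdots\pi_{n+m},\qquad\Psi(-\rho)\doteq[n]!\,\pi_1\cdots\pi_n.
\]
This proves the theorem up to a power of $z$. To fix the power, look at the term $H=H_0$. In \eqref{eq:holes} it is a quotient of products of binomials $1-z^c$, $c>0$, since $A(I\setminus H_0)$ and $\Psi(-\rho)$ both have leading monomial $q^{(\rho'+a\mu,\rho)}$. The corresponding term in the theorem has the same form, since $\det(z^{-h_rl_s}-z^{h_rl_s})$ has leading monomial $z^{-\sum h_rl_r}$. So the two normalizations agree.
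\end{proof}

\section{Proof of Theorem \ref{thm:product}}
For $c\in\frac12\Z$ and $x>0$, put
\[
\Theta_c(x)=\sum_{h\in c+a\Z}p^{(h^2-c^2)/2a}\,(x^{-h}-x^h).
\]
Macdonald's identity of type $BC_m$ \cite{Mac1}, in the determinant form of \cite[Proposition~6.1]{RS}, states that for $a=2m+1$,
\begin{equation}\label{eq:macdonald}
\det_{1\le r,s\le m}\Theta_{r-1/2}(x_s)=\cM(x_1,\dots,x_m)\prod_{s=1}^mx_s^{1/2-s}.
\end{equation}
For $m=1$ this is the quintuple product identity.

\begin{proof}[Proof of Theorem~\ref{thm:product}]
The probability that $n$ random vectors generate a given module increases to $1$. So $Z_n^\eps\to Z^\eps$ by monotone convergence. In Theorem~\ref{thm:finite}, each $\pi_{n+r}$ tends to $(z;z)_\infty$. The factor $1/((z)_{M-h}(z)_{M+h})$ tends to $(z;z)_\infty^{-2}$ and is bounded by that number. Dominated convergence gives
\[
Z^\eps=\frac{z^{\sum h_rl_r}}{(z;z)_\infty^m}\det_{1\le r,s\le m}\Theta_{h_r}(z^{l_s})<\infty.
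\]
For $\eps=1$, the theorem is now \eqref{eq:macdonald} with $x_s=z^s$.

Let $\eps=-1$, so that $h_r=r$, and put $c'=a/2-c$. In the series $\Theta_{c'}(p^{1/2}/x)$, replace the summation variable by $a/2-h$ in the first term and by $-a/2-h$ in the second. This gives
\[
\Theta_{c'}(p^{1/2}/x)=p^{-c'/2}x^{a/2}\,\Theta_c(x).
\]
As $c$ runs through $1,\dots,m$, the number $c'$ runs through $m-\frac12,\dots,\frac12$. Reversing both the rows and the columns, we obtain from \eqref{eq:macdonald}
\[
\det_{1\le r,s\le m}\Theta_r(x_s)=\cM(p^{1/2}/x_m,\dots,p^{1/2}/x_1)\prod_{s=1}^mx_s^{-s}.
\]
Take $x_s=z^{l_s}$. The last product cancels $z^{\sum h_rl_r}$, and $p^{1/2}/x_{m+1-s}=z^{\lfloor b/2\rfloor+s}$ for both parities of $b$. This is the formula for $Z^-$.
\end{proof}

\end{document}
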